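\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbf{B}}
\newcommand{\bB}{\overline{\mathbf{B}}}
\newcommand{\dB}{\ddot{\mathbf{B}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\title{A Short Proof of the Proximity Theorem\\ for Mixed Divisible and Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair allocation of divisible and indivisible goods under binary valuations amounts to minimizing a symmetric strictly convex function over the Minkowski sum of an integral base-polyhedron and an M-convex set. Kawase, Nishimura, and Sumita proved that every minimizer lies between the floor and the ceiling of the minimizer of the continuous relaxation. We give a short, self-contained proof of this proximity theorem in full generality. It uses no exchange graph and no recursion over the canonical partition. We also shorten the proofs of their two complexity results. For identical divisible goods, ordinary network flows suffice to find a fair allocation. For identical indivisible goods, NP-hardness follows directly from the independent set problem.
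\end{abstract}

\section{Introduction}
An estate or a pool of work shifts often contains some items that can be split and others that cannot. Dividing such mixed goods fairly is an active subject of research~\cite{Bei2021,Liu2024}.

We consider the model of Kawase, Nishimura, and Sumita~\cite{KNS}. Each agent values each good at $0$ or $1$, and goods go only to agents who desire them. An allocation is \emph{$\Phi$-fair} if its vector of utilities minimizes a prescribed symmetric strictly convex function $\Phi$.

The problem is well understood when there is only one type of good. With divisible goods, the utility vectors form an integral base-polyhedron, on which the minimizer does not depend on $\Phi$~\cite{Fujishige1980,Maruyama1978}. With indivisible goods, they form an M-convex set, and Frank and Murota~\cite{FM2023} showed that every minimizer is a rounding of the continuous one.

With both types, the utility vectors form the Minkowski sum $\B_E$ of two such sets, which need not be convex. Kawase et al.\ proved that proximity nevertheless persists. One obstacle is that moving a whole unit from a richer agent to a poorer one can make matters worse.

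\begin{example}\label{ex:overshoot}
Let $\Phi(z)=\sum_i z_i^2$. Agents $1$ and $2$ share one divisible good equally, and agents $3,4,5$ share two others equally. Agents $1$ and $2$ also hold one indivisible good each, and agent $3$ desires the one held by agent $1$. The utilities are $(\frac32,\frac32,\frac23,\frac23,\frac23)$, so $\Phi=\frac{35}6$. Handing that good to agent $3$ gives $(\frac12,\frac32,\frac53,\frac23,\frac23)$ and raises $\Phi$ to $\frac{37}6$. The move pays off only after the divisible goods are divided afresh, which yields $(1,1,1,1,1)$.
\end{example}

\subsection{Our contribution}
The three theorems below are due to Kawase et al.~\cite{KNS}; our contribution lies in their proofs. The central one is the proximity theorem.

\begin{theorem}\label{thm:intro-prox}
Let $\B_E$ be the Minkowski sum of an M-convex set and an integral base-polyhedron in $\R^N$, and let $\Phi$ be symmetric and strictly convex. If $z$ minimizes $\Phi$ over $\B_E$ and $\bar z$ minimizes $\Phi$ over $\conv(\B_E)$, then $\lfloor\bar z_i\rfloor\le z_i\le\lceil\bar z_i\rceil$ for all $i\in N$.
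\end{theorem}

The proof in~\cite{KNS} analyzes shortest paths in an exchange graph. It repairs the overshoot seen in Example~\ref{ex:overshoot} by writing a vector as a convex combination of integral neighbors and modifying each neighbor twice. It then treats the first block of the canonical partition in three lemmas, recurses on the other blocks, and invokes the relation between the canonical and principal partitions.

We prove a single lemma instead: at every integer threshold, a tight set separates the entries of $z$ above the threshold from those below it (Lemma~\ref{lem:key}). If there were no such set, Frank's sandwich theorem would move one unit across the threshold. We would then reoptimize the continuous part. A two-line integrality argument shows that the overshoot disappears, which contradicts the optimality of $z$. Given the lemma, one chain of inequalities yields both proximity bounds and the decomposition along the canonical partition.

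The proof rests on four classical facts, including the sandwich theorem, and we prove each of them in a few lines. The only result it quotes is the greedy description of the vertices of a base-polyhedron, which serves to identify $\conv(\B_E)$.

Next, we revisit the two complexity results.

\begin{theorem}\label{thm:intro-alg}
For every symmetric strictly convex $\Phi$, a $\Phi$-fair allocation can be found in polynomial time when the divisible goods are identical.
\end{theorem}

\begin{theorem}\label{thm:intro-hard}
For every fixed symmetric strictly convex $\Phi$, it is NP-hard to find a $\Phi$-fair allocation, even when the indivisible goods are identical.
\end{theorem}

Our algorithm replaces the submodular flows of~\cite{KNS} by ordinary flows. Our reduction, unlike theirs, does not need the proximity theorem.

\subsection{Related work}
The closest work is~\cite{KNS}, which later appeared in proceedings~\cite{KNS2024} and in a journal~\cite{KNS2026}. Our comparisons and statement numbers refer to the arXiv version; we have not examined the proofs in the two later versions. We keep several ideas from~\cite[Lemmas~4.3 and~4.4, Claim~4.6]{KNS}: splitting the agents into those above, at, and below an integer; using the integrality of the continuous part on the middle class; truncating sets to that class; and moving one unit before adjusting the continuous part. Enumerating a few integer parameters in the algorithm, and forcing a two-valued utility vector in the reduction, are also their ideas.

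Fujishige~\cite{Fujishige1980} characterized the continuous minimizer by the tightness of its level sets. Frank and Murota~\cite[Theorem~3.3]{FM2022} gave the discrete counterpart, and Lemma~\ref{lem:key} is a hybrid version of its necessity part. The sandwich theorem is due to Frank~\cite{Frank1982} and is equivalent to the intersection theorem of Edmonds~\cite{Edmonds1970}. For background, see the books of Fujishige~\cite{Fujishige2005} and Murota~\cite{Murota2003}.

In fair division, Benabbou et al.~\cite{Benabbou2021} studied $\Phi$-fairness for indivisible goods with matroid rank valuations. Nishimura and Sumita~\cite{NS2023} used the structure of $\Phi$-fair allocations to obtain envy-freeness guarantees for mixed goods.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:base} collects the classical facts. Section~\ref{sec:structure} proves Theorem~\ref{thm:intro-prox}. Sections~\ref{sec:alg} and~\ref{sec:hard} prove Theorems~\ref{thm:intro-alg} and~\ref{thm:intro-hard}, respectively.

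\section{Preliminaries}\label{sec:prelim}
An instance consists of a set $N$ of $n$ agents, a set $M$ of indivisible goods, a set $C$ of divisible goods, and a specification of who desires which good. Every good in $E=M\cup C$ is desired by someone. Goods are \emph{identical} if the same agents desire them. A \emph{relaxed allocation} splits one unit of each good among the agents who desire it. It is an \emph{allocation} if no good of $M$ is split. The \emph{utility} of an agent is the total amount that she receives.

We write $\chi_i$ for the $i$th unit vector. A vector $u\in\R^N$ is identified with the set function $u(X)=\sum_{i\in X}u_i$, and inequalities between set functions are meant for all $X\subseteq N$. The \emph{level sets} of $u$ are the sets $\{u\ge t\}=\{i\in N: u_i\ge t\}$ with $t\in\R$. Since $N$ is finite, $\{u>t\}$ is a level set too.

Throughout, $\Phi\colon\R^N\to\R$ is strictly convex and symmetric, that is, invariant under permutations of the coordinates. We have
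\begin{equation}\label{eq:transfer}
\Phi\bigl(u-\varepsilon(\chi_i-\chi_j)\bigr)<\Phi(u)\qquad(0<\varepsilon<u_i-u_j),
\end{equation}
because the vector on the left lies strictly between $u$ and the vector obtained by swapping $u_i$ and $u_j$. In complexity statements, $\Phi$ stands for one function for each $n$. The algorithm of Section~\ref{sec:alg}, like that of~\cite{KNS}, compares values of $\Phi$ at rational points.

\section{Integral base-polyhedra and M-convex sets}\label{sec:base}
Nothing in this section is new. We include proofs so that the whole argument can be checked in one place.

\subsection{Definitions and properties}
A set function $f$ on $N$ is \emph{supermodular} if $f(X)+f(Y)\le f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq N$, and \emph{submodular} if $-f$ is supermodular. For a supermodular $f\colon 2^N\to\Z$ with $f(\emptyset)=0$, the polytope
\[
\bB(f)=\{u\in\R^N: u\ge f,\ u(N)=f(N)\}
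\]
is an \emph{integral base-polyhedron}, and its integral points form an \emph{M-convex set}. The \emph{slack} of $u\in\bB(f)$ is the nonnegative submodular function $u-f$. A set on which the slack vanishes is \emph{tight} for $u$.

\begin{proposition}\label{prop:zero}
Let $s\ge0$ be submodular with $s(\emptyset)=s(N)=0$.
\begin{enumerate}
\item[(a)] If $s(T)=0$, then $s(X\cup T)\le s(X)$ and $s(X\cap T)\le s(X)$ for all $X$.
\item[(b)] Let $I\subseteq J\subseteq N$, and suppose that $s(S)>0$ whenever $I\subseteq S\subseteq J$. Then there are $i\in I$ and $j\in N\setminus J$ such that $s(X)>0$ whenever $i\in X$ and $j\notin X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from $s(X\cup T)+s(X\cap T)\le s(X)$. In particular, the zeros of $s$ are closed under union and intersection. If (b) failed, each pair $i\in I$, $j\in N\setminus J$ would have a zero $X_{ij}$ that contains $i$ but not $j$. Then $\bigcup_{i\in I}\bigcap_{j\in N\setminus J}X_{ij}$ would be a zero between $I$ and $J$.
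\end{proof}

\begin{proposition}\label{prop:compare}
Let $u,w\in\bB(f)$. If $X$ is tight for $u$ and $Y$ is tight for $w$, then $u(X\setminus Y)\le m\le w(X\setminus Y)$ for some integer $m$.
\end{proposition}
\begin{proof}
We have $u(X\setminus Y)\le f(X)-f(X\cap Y)\le f(X\cup Y)-f(Y)\le w(X\setminus Y)$.
\end{proof}

\begin{proposition}[Fujishige~\cite{Fujishige1980}, Maruyama~\cite{Maruyama1978}]\label{prop:level}
Exactly one point of $\bB(f)$ has all of its level sets tight, and this point is the unique minimizer of $\Phi$ over $\bB(f)$.
\end{proposition}
\begin{proof}
A minimizer $u$ exists by compactness. Suppose that a level set $I$ of $u$ is not tight. Proposition~\ref{prop:zero}(b) with $J=I$ gives $i\in I$ and $j\notin I$ such that $u-\varepsilon(\chi_i-\chi_j)\in\bB(f)$ for small $\varepsilon>0$. As $u_i>u_j$, this contradicts~\eqref{eq:transfer}.

Now let $w\in\bB(f)$ also have all of its level sets tight. If $w\ne u$, then $t=u_h>w_h$ for some $h$. The sets $X=\{u\ge t\}$ and $Y=\{w\ge t\}$ satisfy $u(X\setminus Y)>w(X\setminus Y)$, contrary to Proposition~\ref{prop:compare}.
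\end{proof}

\begin{proposition}[Frank's sandwich theorem~\cite{Frank1982}]\label{prop:sandwich}
Let $f\colon2^N\to\Z$ be supermodular and $b\colon2^N\to\Z$ be submodular, with $f\le b$. Then $f\le c+x\le b$ for some constant $c\in\Z$ and some $x\in\Z^N$.
\end{proposition}
\begin{proof}
We fix one coordinate at a time, by induction on $|N|$. If $N=\emptyset$, take $c=f(\emptyset)$. Otherwise choose $e\in N$, and write $X+e$ for $X\cup\{e\}$. For $X,Y\subseteq N\setminus\{e\}$,
\[
f(X+e)+f(Y)\le f((X\cup Y)+e)+f(X\cap Y)\le b((X\cup Y)+e)+b(X\cap Y)\le b(X)+b(Y+e).
\]
Hence there is an integer $x_e$ with $f(X+e)-b(X)\le x_e\le b(Y+e)-f(Y)$ for all such $X$ and $Y$. By this choice, the functions on subsets of $N\setminus\{e\}$ given by
\[
f'(X)=\max\{f(X),\,f(X+e)-x_e\},\qquad b'(X)=\min\{b(X),\,b(X+e)-x_e\}
\]
satisfy $f'\le b'$. The function $b'$ is submodular: if $X'\in\{X,X+e\}$ and $Y'\in\{Y,Y+e\}$ attain the minima for $X$ and $Y$, then $X'\cup Y'$ and $X'\cap Y'$ are candidates for $X\cup Y$ and $X\cap Y$. Likewise, $f'$ is supermodular. Induction applied to $f'$ and $b'$ gives $c$ and the other coordinates of $x$.
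\end{proof}

\subsection{The hybrid problem and relation to fair allocation}\label{sec:hybrid}
Let $f_M$ and $f_C$ be integer-valued supermodular functions that vanish on $\emptyset$. Put
\[
f_E=f_M+f_C,\qquad \dB_M=\bB(f_M)\cap\Z^N,\qquad \bB_C=\bB(f_C),\qquad \B_E=\dB_M+\bB_C,\qquad \bB_E=\bB(f_E).
\]
Clearly $\B_E\subseteq\bB_E$. By the greedy theorem~\cite{Edmonds1970}, the vertices of $\bB(f)$ are the vectors whose $i_\ell$th entry is $f(\{i_1,\dots,i_\ell\})-f(\{i_1,\dots,i_{\ell-1}\})$, where $i_1,\dots,i_n$ is an ordering of $N$. These vectors are integral and additive in $f$. Thus every vertex of $\bB_E$ lies in $\B_E$, and $\bB_E=\conv(\B_E)$.

For an allocation instance, let $f_M(X)$ and $f_C(X)$ count the goods in $M$ and in $C$, respectively, that nobody outside $X$ desires. These functions are supermodular. By the max-flow min-cut theorem and the integrality of flows~\cite{FF1962}, the utility vectors of allocations form $\B_E$, and those of relaxed allocations form $\bB_E$.

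\section{Structure of \texorpdfstring{$\Phi$}{Phi}-minimizers}\label{sec:structure}
Until Section~\ref{sec:fair}, $f_M$ and $f_C$ need not come from an allocation instance. Fix any minimizer $z$ of $\Phi$ over $\B_E$, and let $\bar z$ be the minimizer over $\bB_E$. We prove Theorem~\ref{thm:intro-prox} together with the equalities that underlie the decomposition in~\cite{KNS}.

\begin{theorem}\label{thm:prox}
For every $i\in N$, we have $\lfloor\bar z_i\rfloor\le z_i\le\lceil\bar z_i\rceil$. Moreover, for every integer $k$, the set $T=\{\bar z>k\}$ satisfies $z(T)=\bar z(T)=f_E(T)$.
\end{theorem}

\subsection{A tight set at each integer threshold}

\begin{lemma}\label{lem:key}
For every integer $k$, there is a set $S$ with $\{z>k\}\subseteq S\subseteq\{z\ge k\}$ and $z(S)=f_E(S)$.
\end{lemma}
\begin{proof}
Let $N^>=\{z>k\}$ and $N^\ge=\{z\ge k\}$, and suppose that no such $S$ exists. Write $z=x+y$ with $x\in\dB_M$ and $y\in\bB_C$. Since $z$ minimizes $\Phi$ over $x+\bB_C=\bB(x+f_C)$, Proposition~\ref{prop:level} gives
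\begin{equation}\label{eq:ytight}
y(N^>)=f_C(N^>),\qquad y(N^\ge)=f_C(N^\ge).
\end{equation}

\emph{Step 1: Make the slack of $y$ integral.}
For $X\subseteq N$, define
\[
X^\circ=(X\cup N^>)\cap N^\ge,\qquad \sigma(X)=y(X^\circ)-f_C(X^\circ).
\]
The function $\sigma$ is submodular, because $X\mapsto X^\circ$ preserves unions and intersections. It is integer-valued, because $y(N^>)$ is an integer and so is $y_h=k-x_h$ for each $h\in N^\ge\setminus N^>$. By~\eqref{eq:ytight}, it vanishes on $\emptyset$, $N$, $N\setminus N^>$, and $N\setminus N^\ge$. By~\eqref{eq:ytight} and two applications of Proposition~\ref{prop:zero}(a), we have $0\le\sigma\le y-f_C$.

\smallskip
\emph{Step 2: Move one unit across the threshold.}
The function $x-f_M+\sigma$ is nonnegative, submodular, and integer-valued, and it vanishes on $\emptyset$ and $N$. If $N^>\subseteq S\subseteq N^\ge$, then $S^\circ=S$, so its value at $S$ is $z(S)-f_E(S)>0$. By Proposition~\ref{prop:zero}(b), there are $i\in N^>$ and $j\notin N^\ge$ such that it is at least $1$ on every set that contains $i$ but not $j$. Hence $\hat x=x-\chi_i+\chi_j$ satisfies $f_M\le\hat x+\sigma$, with equality at $\emptyset$ and $N$. Proposition~\ref{prop:sandwich} now gives $x'\in\Z^N$ with
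\begin{equation}\label{eq:sandwich}
f_M\le x'\le\hat x+\sigma.
\end{equation}
Here equality at $\emptyset$ forces the constant to be zero. Equality at $N$ gives $x'(N)=\hat x(N)=f_M(N)$, so $x'\in\dB_M$.

Put $g=x'+f_C$ and $w=\hat x+y=z-\chi_i+\chi_j$. Then $g\le\hat x+\sigma+f_C\le w$ and $g(N)=w(N)$, so $w\in\bB(g)$. For $T\in\{N^>,N^\ge\}$, evaluating~\eqref{eq:sandwich} at $N\setminus T$ gives $x'(T)\ge\hat x(T)$, whence $g(T)\ge w(T)$ by~\eqref{eq:ytight}. Thus $N^>$ and $N^\ge$ are tight for $w$ in $\bB(g)$.

\smallskip
\emph{Step 3: Reoptimizing removes the overshoot.}
Let $z'$ minimize $\Phi$ over $\bB(g)=x'+\bB_C\subseteq\B_E$. Its level sets are tight by Proposition~\ref{prop:level}. We claim that $z'_j\le k\le z'_i$. If $z'_j>k$, then $R=\{z'>k\}\setminus N^\ge$ contains $j$ but not $i$, and Proposition~\ref{prop:compare} gives an integer $m$ with
\[
k|R|<z'(R)\le m\le w(R)=z(R)+1<k|R|+1.
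\]
If $z'_i<k$, then $R=N^>\setminus\{z'\ge k\}$ contains $i$ but not $j$, and there is an integer $m$ with
\[
k|R|-1<z(R)-1=w(R)\le m\le z'(R)<k|R|.
\]
Both are impossible, which proves the claim.

\smallskip
\emph{Step 4: Compare $z'$ with $z$.}
Let $\delta(X)=1$ if $j\in X$ and $i\notin X$, and let $\delta(X)=0$ otherwise. This is the cut function of a single arc, so it is submodular. The base-polyhedron $\bB(g-\delta)$ contains $z'$, and it contains $z$ because $z\ge w-\delta$. Since $z'_j\le z'_i$, the function $\delta$ vanishes on the level sets of $z'$, which therefore remain tight in $\bB(g-\delta)$. By Proposition~\ref{prop:level}, $z'$ is the unique minimizer of $\Phi$ over $\bB(g-\delta)$. But $\Phi(z)\le\Phi(z')$ because $z'\in\B_E$, so $z'=z$. Then $N^>$ is a level set of $z'$, and
\[
z(N^>)=g(N^>)=w(N^>)=z(N^>)-1,
\]
a contradiction.
\end{proof}

\subsection{Proximity}

\begin{proof}[Proof of Theorem~\ref{thm:prox}]
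For $u\in\R^N$, a set $X$ maximizes $u(X)-k|X|$ if and only if $\{u>k\}\subseteq X\subseteq\{u\ge k\}$. Fix an integer $k$, take $S$ from Lemma~\ref{lem:key}, and let $T$ be either $\{\bar z>k\}$ or $\{\bar z\ge k\}$. Proposition~\ref{prop:level} gives $\bar z(T)=f_E(T)$. Since $z,\bar z\in\bB_E$,
\begin{align*}
f_E(T)-k|T|&\le z(T)-k|T|\le z(S)-k|S|=f_E(S)-k|S|\\
&\le\bar z(S)-k|S|\le\bar z(T)-k|T|=f_E(T)-k|T|.
\end{align*}
Equality holds throughout. Hence $z(T)=f_E(T)$, and $T$ maximizes $z(X)-k|X|$. Applying the latter to both choices of $T$, we obtain
\[
\{z>k\}\subseteq\{\bar z>k\},\qquad\{\bar z\ge k\}\subseteq\{z\ge k\}.
\]
The first inclusion with $k=\lceil\bar z_i\rceil$ gives $z_i\le\lceil\bar z_i\rceil$. The second with $k=\lfloor\bar z_i\rfloor$ gives $z_i\ge\lfloor\bar z_i\rfloor$.
\end{proof}

Every proof of the theorem needs an integrality argument comparable to Proposition~\ref{prop:sandwich}. Indeed, let $d$ be an integral point of $\bB_E$, and replace $f_C$ by $f_C-d$. Then $\bar z=0$, so the theorem forces $z=0$. This says that $d$ is a sum of integral points of $\bB(f_M)$ and $\bB(f_C)$, which is a form of the integrality in Edmonds' intersection theorem.

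\subsection{Structures in Fair Allocation}\label{sec:fair}
For $\beta\in\Z$, define the \emph{block} $N_\beta=\{i\in N:\lceil\bar z_i\rceil=\beta\}$. The nonempty blocks are known to form the canonical partition~\cite{FM2023}, although we do not use this fact. The following corollary recovers~\cite[Lemma~4.11 and Theorem~4.12]{KNS}.

\begin{corollary}\label{cor:blocks}
For every $\beta$, we have $\beta-1\le z_i\le\beta$ for all $i\in N_\beta$, and $z(N_\beta)=\bar z(N_\beta)\in\Z$. In a $\Phi$-fair allocation, each good goes entirely to the block of least index that contains an agent who desires it.
\end{corollary}
\begin{proof}
The first sentence follows from Theorem~\ref{thm:prox}, since $N_\beta=\{\bar z>\beta-1\}\setminus\{\bar z>\beta\}$. For the second, let $N_\beta$ be the block in question for a good $e$. The set $T=\{\bar z>\beta\}$ satisfies $z(T)=f_E(T)$, so it receives only goods that nobody outside $T$ desires. Hence it receives no part of $e$. All other agents who desire $e$ lie in $N_\beta$.
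\end{proof}

\section{Tractability for Identical Divisible Goods}\label{sec:alg}
Let $D$ be the set of agents who desire the divisible goods. We show that a $\Phi$-fair allocation can be obtained by giving out all but a few goods whole and splitting the rest equally among some agents of one block.

\begin{proof}[Proof of Theorem~\ref{thm:intro-alg}]
By Proposition~\ref{prop:level}, $\bar z$ is the utility vector of a relaxed allocation that minimizes $\sum_iz_i^2$. This is a rational convex quadratic program, and such programs can be solved exactly in polynomial time~\cite{KTK1980}. We can therefore compute $\bar z$ and the blocks.

Consider each of the $O(n^3)$ triples of integers $(\beta,h,s)$ with $N_\beta\ne\emptyset$, $0\le s\le h\le n$, and $s\le|C|$. Set aside $s$ divisible goods, and try to give out the other goods whole so that the utility vector $a$ satisfies
\begin{enumerate}
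\item[(a)] $\gamma-1\le a_i\le\gamma$ for all $\gamma$ and all $i\in N_\gamma$;
\item[(b)] $a(N_\gamma)=\bar z(N_\gamma)$ for all $\gamma\ne\beta$, and $a(N_\beta)=\bar z(N_\beta)-s$;
\item[(c)] $a(D\cap N_\beta)\le\beta|D\cap N_\beta|-h$.
\end{enumerate}
This is an ordinary flow problem. Each remaining good supplies one unit and has an arc to every agent who desires it. Each agent has an arc to a node for her block, except that the agents of $D\cap N_\beta$ reach that node through one common intermediate node. Each block node has an arc to a sink. Conditions (a), (b), and (c) are integral bounds on the arcs leaving the agents, the block nodes, and the intermediate node, respectively. One maximum flow computation finds an integral solution or shows that none exists~\cite{FF1962}.

If a solution exists, then by (a) and (c), at least $h$ agents of $D\cap N_\beta$ have $a_i=\beta-1$. Complete the allocation by splitting the $s$ reserved goods equally among any $h$ of them; if $h=0$, nothing is left to split. Conditions (a) and (b) determine how many agents of each block have each value of $a_i$. Hence the triple determines the final utility vector up to a permutation. The algorithm returns a completed allocation with the least value of $\Phi$.

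It remains to show that some triple gives the optimal value. Take a $\Phi$-fair allocation with utility vector $z$, and let $y_i$ be the amount of divisible goods held by agent $i$. Each agent in $W=\{i:z_i\notin\Z\}$ has $y_i>0$ and so belongs to $D$. By~\eqref{eq:transfer}, all agents in $W$ have the same utility. By Corollary~\ref{cor:blocks}, they lie in a common block $N_\beta$; if $W=\emptyset$, choose any nonempty block. Put $h=|W|$ and
\[
s=\sum_{i\in N}(z_i-\lfloor z_i\rfloor)=|C|-\sum_{i\in N}\lfloor y_i\rfloor.
\]
Then $s$ is an integer with $0\le s\le\min\{h,|C|\}$. Leave the indivisible goods in place, and give each agent $i$ exactly $\lfloor y_i\rfloor$ whole divisible goods. This yields $a=\lfloor z\rfloor$, which satisfies (a)--(c) by Corollary~\ref{cor:blocks}. Splitting the $s$ reserved goods among $W$ restores $z$. Thus the triple $(\beta,h,s)$ gives the value $\Phi(z)$.
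\end{proof}

\section{Hardness for Identical Indivisible Goods}\label{sec:hard}
We reduce from the NP-complete independent set problem~\cite{GJ1979}: given a graph $G=(V,F)$ and an integer $k$, decide whether $G$ has $k$ pairwise nonadjacent vertices. We may assume that $F\ne\emptyset$ and $1\le k<|V|$.

\begin{proof}[Proof of Theorem~\ref{thm:intro-hard}]
The agents are $N=V\cup F$. Put $q=|N|-k$ and $\alpha=1-1/q$, so that $0<\alpha<1$. We create
\begin{itemize}
\item $k$ indivisible goods, desired exactly by the vertices;
\item for each edge $e$, a divisible good $c_e$, desired exactly by $e$ and its two ends;
\item $|V|-k-1$ further divisible goods, desired by everyone.
\end{itemize}
There are $q-1=q\alpha$ divisible goods in all. Call an allocation \emph{balanced} if $k$ agents have utility $1$ and the other $q$ agents have utility $\alpha$.

First, a balanced allocation exists if and only if $G$ has an independent set of size $k$. In a balanced allocation, the indivisible goods go to $k$ distinct vertices, which receive nothing else. If two of them formed an edge $e$, then agent $e$ would receive all of $c_e$ and be a $(k+1)$st agent with utility at least $1$. So these vertices are independent. Conversely, let $H$ be an independent set of size $k$, and give one indivisible good to each of its vertices. Give each edge $e$ the amount $\alpha$ of $c_e$, and give the remaining $1/q$ to an end of $e$ outside $H$. Each vertex outside $H$ now has at most $|F|/q\le\alpha$. As the divisible goods total $q\alpha$, those desired by everyone exactly suffice to raise all these vertices to $\alpha$.

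Second, if a balanced allocation exists, then every $\Phi$-fair allocation is balanced. Let $z$ be the utility vector of any allocation, and let $H$ be a set of $k$ agents that includes all holders of indivisible goods, so that $z(H)\ge k$. Averaging $z$ separately over $H$ and over $N\setminus H$ gives a vector that is at least $1$ on $H$. Averaging $z$ over $N$ gives a constant vector with entries below $1$. The segment between these two vectors therefore contains the vector $u$ that equals $1$ on $H$ and $\alpha$ elsewhere. Thus $u$ is a convex combination of permutations of $z$. By symmetry and strict convexity, $\Phi(u)<\Phi(z)$ unless $z$ is a permutation of $u$. Every balanced allocation has value $\Phi(u)$, so the claim follows.

Hence we can decide the independent set instance by testing whether a $\Phi$-fair allocation is balanced. The test needs only its utility vector.
\end{proof}

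The same reduction gives the corollary stated in~\cite{KNS}. A \emph{maximum Nash welfare} allocation maximizes the number of positive utilities and, subject to that, their product. An \emph{optimal egalitarian} allocation maximizes the least utility.

\begin{corollary}
It is NP-hard to find a maximum Nash welfare allocation or an optimal egalitarian allocation, even when the indivisible goods are identical.
\end{corollary}
\begin{proof}
Suppose that a balanced allocation exists. It suffices to show that every optimal allocation of either kind is balanced. A maximum Nash welfare allocation has only positive utilities, so the averaging argument applies to $-\sum_i\log z_i$ on the positive orthant. An optimal egalitarian allocation has all utilities at least $\alpha$. With $H$ as in the averaging argument, the $q$ agents outside $H$ must then use up all $q\alpha$ divisible goods and have utility exactly $\alpha$. The $k$ agents in $H$ have positive integral utilities that sum to $k$, so each has utility $1$.
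\end{proof}

\end{document}
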